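\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fq}{\mathfrak q}
\newcommand{\p}{\mathsf p}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Ro}{\mathsf R}
\newcommand{\HH}{\mathsf H}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}

\title{Completeness of the Baxter equation for the $q$-Toda and Toda$_2$ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Baxter equation describes exactly the spectrum of the periodic $q$-Toda and Toda$_2$ chains, and of the inhomogeneous family interpolating between them. The number of particles and the couplings are arbitrary, and the periods may be real or complex conjugate. At fixed total momentum the Baxter operators are commuting normal Hilbert--Schmidt operators, and the Hamiltonians have a complete system of eigenvectors with simple joint spectrum. A polynomial is an eigenvalue of the transfer matrix if and only if its Baxter equation has a solution in an explicit class. This solution is unique up to a factor and automatically solves the dual equation. For the $q$-Toda chain with incommensurable real periods, the spectrum is characterised by the sole existence of a common entire solution of the two equations.
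\end{abstract}

\section{Introduction}

The spectral problem of the periodic quantum Toda chain was reduced to a scalar difference equation, the Baxter equation, by Gutzwiller \cite{Gu}, Sklyanin \cite{Sk}, and Gaudin and Pasquier \cite{GP}. Kharchev and Lebedev \cite{KL} built eigenfunctions out of its entire decaying solutions, and An \cite{An} proved that they are complete. For that model, eigenstates and solutions of the Baxter equation are thus in bijection.

The same is expected of the $q$-Toda chain \cite{Ru} and of the Toda$_2$ chain \cite{BKP0}. Kharchev, Lebedev and Semenov-Tian-Shansky \cite{KLS} outlined the separation of variables for the periodic $q$-Toda chain, which leads to a pair of modular dual Baxter equations. Growth conditions for the solution were formulated by Sergeev \cite{Se}. Babelon, Kozlowski and Pasquier \cite{BKP1} constructed the Baxter operator of both chains and argued that its eigenvalues are entire solutions of these equations. They assumed for this that the reduced operators have point spectrum and that the eigenfunctions decay fast enough, and they did not treat the converse implication. Their Bethe equations \cite{BKP2} take the correspondence with the spectrum as their starting point. Explicit quantisation conditions for real periods were conjectured in \cite{HM}, and the spectral decomposition of such cluster integrable systems is Problem 1 of \cite{GK}.

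The rigorous results closest to ours concern two particles or open chains. For two particles and real periods, discreteness of the spectrum is proved in \cite{KM,LST}. Schrader and Shapiro \cite{SS} proved the Plancherel theorem for the open $q$-Toda chain with real periods, and Derkachov, Kozlowski and Manashov \cite{DKoM} proved its analogue for the modular XXZ magnet. Jeong, Kimura and Lee \cite{JKL} recently constructed commuting Baxter operators for open chains carrying both couplings, leaving aside their spectral decomposition.

Here we prove the bijection for the closed chains, in both reality regimes of \cite{BKP1} and with no spectral assumption. We use neither Whittaker functions nor the Plancherel theorems just quoted. Instead, we read the spectral measure of an open chain from the poles of its Baxter operator, as Stone's formula reads it from a resolvent. The Baxter operator of the closed chain factors through the residue at such a pole. The permutation symmetry of the spectral measure then forces the variables to separate.

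Section \ref{S2} defines the models and states the result. Section \ref{S3} diagonalises the Baxter operator and the Hamiltonians, and derives the scalar Baxter equation. Section \ref{S4} computes the spectral measure of the open chains. Section \ref{S5} separates the variables and proves simplicity and the converse. Appendix \ref{AA} contains an estimate used for analytic continuation, Appendix \ref{AB} treats incommensurable periods, and Appendix \ref{AC} lists the properties of the quantum dilogarithm $\vp$ that we use.

\section{The models and their spectral problem}\label{S2}

\subsection{Lax matrices and Hamiltonians}

We rescale the periods to $\omega_1=b$, $\omega_2=b^{-1}$. The two reality regimes are
\[
\text{(i)}\quad b>0,\qquad\qquad \text{(ii)}\quad |b|=1,\ \Re b>0 .
\]
A tilde denotes the substitution $b\to b^{-1}$. We set
\[
q=e^{i\pi b^2},\qquad Z=e^{2\pi b\la},\qquad \beta=\Re b,\qquad \eta=\tfrac12(b+b^{-1})=\tfrac12(\beta+\tilde\beta),\qquad c=i\eta .
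\]
We write $s_\pm=\max(\pm s,0)$ and $\one=(1,\dots,1)$. The constants $C,\sigma>0$ may change from line to line. Scalar products are antilinear on the left.

Let $N\ge2$, with sites labelled modulo $N$. Put $\p_a=\frac{i}{2\pi}\partial_{x_a}$ and $r_a=x_{a-1}-x_a$. The operator $T_a=e^{2\pi b\p_a}$ shifts $x_a$ by $ib$. The couplings are $d_{1a}=e^{-2\pi b\ka_{1a}}$ and $d_{2a}=e^{-2\pi b\ka_{2a}}$, where $\ka_{1a},\ka_{2a}\in\R\cup\{+\infty\}$ are not both infinite at the same site. The Lax matrix of \cite{BKP1} and the transfer matrix are
\begin{gather*}
L_a(\la)=\begin{pmatrix}Z^{-1}-T_a& q^2Z^{-1}(d_{2a}+qd_{1a}T_a)e^{-2\pi bx_a}\\ -q^{-2}e^{2\pi bx_a}&-d_{2a}\end{pmatrix},\\
\mathsf t(\la)=Z^N\,\mathrm{tr}\,[L_N(\la)\cdots L_1(\la)]=\sum_{j=0}^N(-Z)^j\HH_j .
\end{gather*}
The $q$-Toda chain has all $d_{2a}=0$, and the Toda$_2$ chain has all $d_{1a}=0$. Expanding the trace gives
\begin{equation}\label{Hj}
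\HH_j=\sum_{S,S'}\ \prod_{a\in S'\cap S}d_{1a}\prod_{a\in S'\setminus S}d_{2a}\ e^{2\pi b\ell},\qquad \ell=\sum_{a\in S}\p_a+\sum_{a\in S'}r_a .
\end{equation}
The sum runs over sets of sites such that $|S\cup S'|=j$ and $a-1\notin S$ whenever $a\in S'$.

\subsection{The reduced space}

Fix the total momentum $p_0\in\R$. Let $\mathcal H$ be the Hilbert space of functions on $\R^N$ which satisfy $\Psi(x+s\one)=e^{ip_0s}\Psi(x)$ and are square integrable on the slice $x_N=0$. Restriction to this slice identifies $\mathcal H$ with $L^2(\R^{N-1})$.

Let $\mathcal F\subset\mathcal H$ be the common domain of the operators $e^{\pi\beta\ell}$, for all $\ell$ occurring in \eqref{Hj} with a non-zero coefficient. We define a form $\mathcal E_j(\Psi',\Psi)$ on $\mathcal F$ by replacing $e^{2\pi b\ell}$ in \eqref{Hj} with $\langle e^{\pi\bar b\ell}\Psi',e^{\pi b\ell}\Psi\rangle$. A \emph{joint eigenvector} of the $\HH_j$ is a non-zero $\Psi\in\mathcal F$ such that $\mathcal E_j(\Psi',\Psi)=E_j\langle\Psi',\Psi\rangle$ for all $j$ and all $\Psi'\in\mathcal F$. Its eigenvalue is encoded in
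\begin{equation}\label{poly}
t(\la)=\sum_{j=0}^N(-Z)^jE_j,\qquad E_0=1,\qquad E_N=e^{-bp_0}+\prod_a d_{2a}.
\end{equation}
The same definitions apply to the dual Hamiltonians $\tilde\HH_j$.

Our test space $\D_n$ is the span of the Gaussians $\prod_{a}e^{-\alpha_ax_a^2+\alpha_a'x_a}$ in $n$ variables, with $\alpha_a>0$ and $\alpha_a'\in\mathbb C$. Let $\D\subset\mathcal H$ be the image of $\D_N$ under $\phi\mapsto\int e^{-ip_0s}\phi(x+s\one)\,ds$. It is dense, for the graph norm, in the common domain of any finite set of operators $e^{\pi\beta\ell}$. Indeed, on $L^2(\one^\perp)\simeq\mathcal H$ the operators $e^{-\delta|x|^2}e^{-\delta|\p|^2}$ are Gaussian averages of Weyl operators, so they tend strongly to $1$ in that norm as $\delta\to0$. They also map every vector to a superposition of elements of $\D$.

\subsection{The Baxter operator}

With the phase $\zeta$ of Appendix \ref{AC} and the convention $\vp(-\infty)=1$, put
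\begin{gather}
f_\la(s)=\frac{\zeta^{-1}e^{2\pi i\la s}}{\vp(s-c)},\qquad g_{a,\la}(s)=\frac{\vp(s-\ka_{2a}+\la+c)}{\vp(s-\ka_{1a})},\nonumber\\
w_{a,\la}=f_\la(x_a-y_a)\,g_{a,\la}(y_{a-1}-x_a)\,\vp(y_{a-1}-y_a-\ka_{1a}),\qquad Q_\la(x,y)=\prod_{a=1}^Nw_{a,\la}.\label{kernel}
\end{gather}
For $|\Im\la|<\eta$ we define an operator on $\mathcal H$ by
\begin{equation}\label{defQ}
\Q(\la)\Psi(x)=e^{\eps p_0}\int_{\R^N}Q_\la(x+i\eps\one,y)\Psi(y)\,dy,\qquad (\Im\la)_+<\eps<\eta-(\Im\la)_- .
\end{equation}
The double sine function of \cite{BKP1} is $\mathcal S(z)=\vp(-z-c)$. For homogeneous couplings, \eqref{kernel} is therefore the kernel of \cite{BKP1} evaluated at $x+(c-\la)\one$, up to a scalar. At fixed momentum this changes the eigenvalues only by an entire factor without zeros.

\subsection{The main result}

Let $\Delta(\la)=e^{-bp_0}\prod_{a=1}^NZ(d_{1a}+d_{2a}Z)$. The Baxter equation and its dual read
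\begin{align}
t(\la)\fq(\la)&=\fq(\la-ib)+\Delta(\la+ib/2)\,\fq(\la+ib),\label{B}\\
\tilde t(\la)\fq(\la)&=\fq(\la-ib^{-1})+\tilde\Delta(\la+ib^{-1}/2)\,\fq(\la+ib^{-1}).\label{Bd}
\end{align}
We call a function \emph{tame} if it is $O(e^{C|\la|})$ on each closed horizontal strip in its domain. A function $\fq\not\equiv0$ is \emph{admissible} if it is holomorphic and tame on $\Im\la<\eta$ and if, for every $\delta>0$,
\begin{equation}\label{growth}
|\fq(s)|\le C_\delta\, e^{\delta|s|-2\pi N\eta s_+},\qquad s\in\R .
\end{equation}
Equation \eqref{B} continues such a solution meromorphically to $\mathbb C$. The continuation is entire when $\Delta$ has no zeros, in particular for the $q$-Toda and Toda$_2$ chains. Finally, on the chamber $\mathcal C=\{\ga_1<\dots<\ga_{N-1}\}$, with $Z_j=e^{2\pi b\ga_j}$, we introduce the positive weight
\[
\mu(\ga)=\prod_jZ_j\tilde Z_j\prod_{j<l}(Z_j-Z_l)(\tilde Z_j-\tilde Z_l).
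\]

\begin{theorem}\label{main}
The following holds in both regimes, for all $N\ge2$, all couplings as above and all $p_0\in\R$.
\begin{itemize}
\item[a)] The $\Q(\la)$, $|\Im\la|<\eta$, are commuting normal Hilbert--Schmidt operators. They have an orthonormal eigenbasis $(\Psi_k)_{k\ge0}$ made of joint eigenvectors of the $\HH_j$ and of the $\tilde\HH_j$, with eigenvalues $t_k$ and $\tilde t_k$. In regime (i) this basis diagonalises the Friedrichs extensions of all the $\HH_j|_\D$ and $\tilde\HH_j|_\D$.
\item[b)] The eigenvalue $\fq_k$ of $\Q$ on $\Psi_k$ extends to an admissible solution of \eqref{B} and \eqref{Bd}, with $t=t_k$ and $\tilde t=\tilde t_k$.
\item[c)] The products $\Pi_k(\ga)=\prod_{j=1}^{N-1}\fq_k(\ga_j)$ form an orthogonal basis of $L^2(\mathcal C,\mu\,d\ga)$.
\item[d)] The $t_k$ are pairwise distinct, and every joint eigenvector of the $\HH_j$ is a multiple of some $\Psi_k$. The pairs $(t_k,\tilde t_k)$ have no accumulation point.
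\item[e)] Let $t$ be of the form \eqref{poly}, with arbitrary $E_1,\dots,E_{N-1}\in\mathbb C$. If \eqref{B} has an admissible solution $\fq$, then $t=t_k$ and $\fq\in\mathbb C\,\fq_k$ for some $k$.
\item[f)] Suppose that $b^2$ is real and irrational, and that $e^{-bp_0}\neq\prod_ad_{2a}$, which is automatic for the $q$-Toda chain. Let $t$ be of the form \eqref{poly} and $\tilde t$ of the dual form. Then every non-zero solution of both \eqref{B} and \eqref{Bd} that is holomorphic on $\Im\la<\eta$ is admissible.
\end{itemize}
\end{theorem}

Growth conditions cannot be dropped for all $b$. For the $q$-Toda chain with $b=1$ and $\tilde t=t$, the two equations coincide. They then have non-zero entire solutions for every $t$, because holomorphic vector bundles on $\mathbb C/i\mathbb Z$ are trivial.

\section{Diagonalisation of the Baxter operator}\label{S3}

By \eqref{asy}, for real $s$ and on lines free of poles,
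\begin{equation}\label{fg}
\begin{aligned}
|f_\la(s+i\eps)|&\le Ce^{-2\pi\eps\Re\la}\,e^{-2\pi s\Im\la-2\pi(\eta-\eps)s_+},\\
|g_{a,\la}(s-i\eps)|&\le Ce^{-2\pi\eps(s-\ka_{1a})_+}\,e^{-2\pi(\eta-\eps+\Im\la)(s+\Re\la-\ka_{2a})_+}.
\end{aligned}
\end{equation}

\subsection{The operators of the open chains}

For $1\le n\le N$ put $m=N-n$, and consider $L^2(\R^n)$ in the variables $x_m,\dots,x_{N-1}$. For $0\le\Im u<\eta$ define
\begin{multline}\label{defR}
\Ro_n(u)=\vp(\p_m+u)\prod_{a=m+1}^{N-1}\Big[\vp(r_a-\ka_{2a}+u)\,\vp(\p_a+r_a-\ka_{1a}+u)\,\vp(\p_a+u)\Big]\\ \times\vp(x_{N-1}-\ka_{2N}+u),
\end{multline}
with $a$ increasing from left to right, and $\Ro_0=1$. We call the last factor the wall. These operators are bounded, strongly continuous in $u$, holomorphic in the open strip, and unitary for real $u$. Without the wall, and for $d_{1a}\ne0$, they are the operators of \cite{SS,JKL}, where commutativity is also derived from the pentagon identity.

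\begin{lemma}\label{comm}
The operators $\Ro_n(u)$ and $\Ro_n(v)^*$ all commute. The same holds if some factors are omitted from \eqref{defR}.
\end{lemma}

\begin{proof}
By analyticity and unitarity, it is enough to show that $\Ro_n(u)\Ro_n(v)$ is symmetric in real $u,v$. Write $\Ro_n(u)=\vp(X_1+u)\Ro'(u)$ with $\Ro'(u)=\prod_{j\ge2}\vp(X_j+u)$. There is a non-decreasing function $k(l)\geq l$ such that $[X_j,X_l]=(2\pi i)^{-1}$ for $l<j\le k(l)$ and $[X_j,X_l]=0$ for $j>k(l)$. When all factors are present, $X_{k(l)}$ is $\p_a$ if $X_l=r_a-\ka_{2a}$, and it is the last letter containing $x_a$ if $X_l$ contains $\p_a$. The property survives the omission of letters.

Move $\vp(X_1+v)$ to the left through $\Ro'(u)$ by \eqref{pent}. This creates the factors $\vp(X_1+X_j+u+v)$ for $2\le j\le k(1)$. Since $X_1+X_j$ commutes with $X_2,\dots,X_{j-1}$, we obtain
\[
\Ro_n(u)\Ro_n(v)=\vp(X_1+u)\vp(X_1+v)\prod_{j=2}^{k(1)}\vp(X_1+X_j+u+v)\ \Ro'(u)\Ro'(v).
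\]
Induction on the number of factors concludes the proof.
\end{proof}

Let $u=\la+c$ with $\eps-\eta<\Im\la<0<\eps$. By \eqref{pent}, the bracket in \eqref{defR} equals $g_{a,\la}(r_a)\vp(\p_a+u)\vp(r_a-\ka_{1a})$, and its last factor commutes with everything to its right. By \eqref{four}, $e^{2\pi\eps\p_a}\vp(\p_a+u)$ is the convolution with the integrable function $f_\la(\cdot+i\eps)$. Moreover $g_{a,\la}$ is bounded and holomorphic for $-\eps\le\Im s\le0$. Hence $e^{2\pi\eps\sum\p_a}\Ro_n(\la+c)$ is a bounded operator with kernel $R_\la(x+i\eps\one,y)$, where
\begin{equation}\label{Rker}
R_\la(x,y)=f_\la(x_m-y_m)\prod_{a=m+1}^{N-1}w_{a,\la}\ \vp(y_{N-1}-\ka_{2N}+\la+c).
\end{equation}

\subsection{Compactness and commutativity}

The $2N$ numbers $x_a-y_a$ and $y_{a-1}-x_a$ add up to zero. If $\Im\la\ge0$, we use this to transfer the factors $e^{-2\pi s\Im\la}$ in \eqref{fg} from the $f$'s to the $g$'s. For either sign of $\Im\la$, and $\eps$ as in \eqref{defQ}, each of the $2N$ weights is then $O(e^{-\sigma s_+})$. Here we use that no site has both couplings equal to zero. Therefore
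\begin{equation}\label{diam}
|Q_\la(x+i\eps\one,y)|\le Ce^{-\sigma\,\mathrm{diam}\{x_1,\dots,x_N,y_1,\dots,y_N\}},
\end{equation}
locally uniformly in $\la$ and $\eps$. So $\Q(\la)$ is Hilbert--Schmidt and holomorphic in $\la$, and its range consists of bounded continuous functions. It does not depend on $\eps$, by Cauchy's theorem in the direction $\one$.

Commutativity follows from a local exchange relation, as in \cite{GP}. Take $\eps=\eta/2$ and $-\eta/2<\Im\la,\Im\la'<0$. In this paragraph only, shift the argument of every $f$ by $i\eps$ and that of every $g$ by $-i\eps$. Up to the factor $e^{2\eps p_0}$, the kernels of $\Q(\la)\Q(\la')^*$ and $\Q(\la')^*\Q(\la)$ at $(x,z)$ are $\prod_aI_a$ and $\prod_aI_a'$, where
\begin{align*}
I_a&=\int f_\la(x_{a-1}-y)g_{a,\la}(y-x_a)\,\overline{f_{\la'}(z_{a-1}-y)g_{a,\la'}(y-z_a)}\,dy,\\
I_a'&=\frac{\vp(z_{a-1}-z_a-\ka_{1a})}{\vp(x_{a-1}-x_a-\ka_{1a})}\int\overline{f_{\la'}(y-x_a)g_{a,\la'}(x_{a-1}-y)}\,f_\la(y-z_a)g_{a,\la}(z_{a-1}-y)\,dy.
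\end{align*}
Apply Lemma \ref{comm} to the chain on the two sites $a-1,a$ without a wall. Its operator commutes with $\p_{a-1}+\p_a$, so the lemma also applies to the operators with kernel \eqref{Rker}. Equating the continuous kernels of the two products gives
\[
I_a\,h(x_a-z_a)=h(x_{a-1}-z_{a-1})\,I_a',\qquad h(s)=\int f_\la(s+y)\overline{f_{\la'}(y)}\,dy .
\]
The function $h$ is real analytic, and it is non-zero by \eqref{four}. Taking the product over $a$ yields $\prod I_a=\prod I_a'$ almost everywhere. By analytic continuation, $\Q(\la)\Q(\la')^*=\Q(\la')^*\Q(\la)$ throughout the strip. The operators are thus normal, and they commute by Fuglede's theorem. We fix an orthonormal basis $(\Psi_k)$ of joint eigenvectors.

\subsection{The Baxter equation on test functions}

For $\phi\in\D_N$, $y\in\R^N$ and $\Im\la<\eta$, set
\[
\Xi_\la\phi(y)=\int_{(\R+i\eps)^N}\phi(x)Q_\la(x,y)\,dx,\qquad(\Im\la)_+<\eps<\eta .
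\]
For $\phi\in\D_n$ and $\Im\la<0$, define $\Xi^o_\la\phi$ in the same way from $R_\la$. Both are holomorphic in $\la$. Let
\[
\mathsf a(\la)=Z^n\,(1,\ q^2d_{2N})\,L_{N-1}(\la)\cdots L_m(\la)\,(1,0)^\top .
\]
This is a polynomial in $Z$ of degree at most $n$, with constant term $1$. The formal transposes $\mathsf t(\la)^\top$ and $\mathsf a(\la)^\top$ preserve the test spaces.

\begin{prop}\label{weak}
For $\Im\la<\eta-\beta$ and $\Im\la<0$ respectively,
\begin{align}
\Xi_\la\big(\mathsf t(\la)^\top\phi\big)&=\Xi_{\la-ib}\phi+e^{bp_0}\Delta(\la+ib/2)\,\Xi_{\la+ib}\big(\phi(\cdot-ib\one)\big),\label{wB}\\
\Xi^o_\la\big(\mathsf a(\la)^\top\phi\big)&=\Xi^o_{\la-ib}\phi,\label{wBo}
\end{align}
and the dual identities hold as well. On each closed horizontal strip of their domains, $\Xi_\la\phi(y)$ and $\Xi^o_\la\phi(y)$ are bounded by $Ce^{C|\la|-\sigma|y|}$. As $s\to-\infty$, $\Xi_{s-c}\phi\to\phi$ pointwise, with the bound $Ce^{-\sigma|y|}$.
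\end{prop}

\begin{proof}
The algebraic step is the triangularisation of \cite{GP,BKP1}. Drop the index $a$, and put $\alpha=e^{2\pi b(x_a-y_a)}$ and $\alpha'=e^{2\pi b(y_{a-1}-x_a)}$. From \eqref{shift},
\[
\frac{Tw_\la}{w_\la}=\frac{(1-\alpha)(1-d_2Z\alpha')}{Z(1+q^{-1}d_1\alpha')},\qquad
\frac{w_{\la-ib}}{w_\la}=\alpha(1-d_2Z\alpha'),\qquad
\frac{Tw_{\la+ib}}{w_\la}=\frac{\alpha^{-1}-1}{q^2Z(1+q^{-1}d_1\alpha')}.
\]
Let $M=Z(Lw_\la)/w_\la$ and $v(y)=(1,-q^{-2}Ze^{2\pi by})^\top$. These three ratios give
\[
Mv(y_{a-1})=\frac{w_{\la-ib}}{w_\la}\,v(y_a),\qquad
\det M=\frac{w_{\la-ib}}{w_\la}\cdot qZ(d_1+qd_2Z)\frac{Tw_{\la+ib}}{w_\la}.
\]
Thus $v(y_N)$ is an eigenvector of $M_N\cdots M_1$, and the determinant supplies the other eigenvalue. Hence, acting on $x$,
\[
\mathsf t(\la)Q_\la(x,y)=Q_{\la-ib}(x,y)+e^{bp_0}\Delta(\la+ib/2)\,Q_{\la+ib}(x+ib\one,y).
\]
For the open chain take $y_{m-1}=-\infty$. Since $(1,q^2d_{2N})v(y_{N-1})$ is the ratio of the wall factors at $\la-ib$ and $\la$, we get $\mathsf a(\la)R_\la=R_{\la-ib}$.

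As functions of $x_a$, the four weights $w_\la$, $Tw_\la$, $w_{\la-ib}$, $Tw_{\la+ib}$ have their poles in the two sets
\[
\{y_a,\ y_{a-1}-\ka_{2a}+\la\}-ib\mathbb N-ib^{-1}\mathbb N,\qquad y_{a-1}-\ka_{1a}+c-ib+ib\mathbb N+ib^{-1}\mathbb N .
\]
For generic $(y,\la)$ these sets are disjoint. Choose a contour, horizontal at infinity, which passes above the first set and below the second. Integrate the kernel identities against $\phi$ along these contours. In each term, move the shifts onto $\phi$ by a change of variables; the contours can then be straightened. This gives \eqref{wB} and \eqref{wBo}, which extend to all $(y,\la)$ by continuity. The kernels are invariant under $b\to b^{-1}$, whence the dual identities. The estimates are proved in Appendix \ref{AA}.
\end{proof}

\subsection{Eigenvalues and Hamiltonians}

We now finish the proof of a) and b). Let $\Psi=\Psi_k$ and $\fq=\fq_k$. For $|\Im\la|<\eta$ and $\phi\in\D_N$, Fubini's theorem gives
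\[
\fq(\la)\int_{\R^N}\phi\,\Psi=\int_{\R^N}(\Xi_\la\phi)\,\Psi .
\]
By Proposition \ref{weak}, $\fq$ extends to a tame holomorphic function on $\Im\la<\eta$, and
\begin{equation}\label{norm}
\lim_{s\to-\infty}\fq_k(s-c)=1 .
\end{equation}
In particular $\fq\not\equiv0$. Pair \eqref{wB} with $\Psi$ and use $\int\phi(\cdot-ib\one)\Psi=e^{-bp_0}\int\phi\Psi$. This gives
\[
\fq(\la)\int(\mathsf t(\la)^\top\phi)\,\Psi=\big[\fq(\la-ib)+\Delta(\la+ib/2)\fq(\la+ib)\big]\int\phi\,\Psi .
\]
So the bracket divided by $\fq$ is a polynomial $t_k$ of the form \eqref{poly}, which is \eqref{B}. Its coefficients $E_{j,k}$ satisfy
\begin{equation}\label{weakH}
\int(\HH_j^\top\phi)\,\Psi_k=E_{j,k}\int\phi\,\Psi_k .
\end{equation}
The dual statements follow in the same way.

For real $\la$, any $0<\eps<\eta$ and any small $\sigma$, \eqref{fg} gives $|g_{a,\la}(s-i\eps)|\le Ce^{\sigma|\la|-\sigma s_+}$. Hence $\|\Q(\la)\|\le Ce^{-2\pi N\eps\la+N\sigma|\la|}$. Taking $\eps$ close to $0$ or to $\eta$ proves \eqref{growth}, and so b).

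Next we show that $\Psi$ lies in the domain of $e^{2\pi\theta\ell}$ for $0<\theta<\eta$ and each $\ell$ occurring in \eqref{Hj}. Write $\Psi=\Q(\la)\Psi/\fq(\la)$ with $\la$ real and $\eps<\eta-\theta$. Up to a phase, $e^{2\pi\theta\ell}$ shifts $x_a$ by $i\theta$ for $a\in S$ and multiplies by
\[
\prod_{a\in S'}e^{2\pi\theta(x_{a-1}-y_{a-1})}\,e^{2\pi\theta(y_{a-1}-x_a)} .
\]
The shift replaces $\eps$ by $\eps+\theta$ at the sites of $S$ and meets no pole. Let $a\in S'$. Then $a-1\notin S$, so $f_\la(x_{a-1}-y_{a-1})$ decays at the rate $2\pi(\eta-\eps)$. If $a\in S$, then $d_{1a}\ne0$ and $g_{a,\la}$ decays at least at the rate $2\pi(\eps+\theta)$. If $a\notin S$, then $d_{2a}\ne0$ and it decays at least at the rate $2\pi(\eta-\eps)$. All these rates exceed $2\pi\theta$, so \eqref{diam} persists. Thus $z\mapsto e^{2\pi z\ell}\Psi$ continues holomorphically from $i\R$ to $0\le\Re z\le\theta$, which proves the claim.

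We take $\theta=\beta/2$ and $\theta=\tilde\beta/2$. By \eqref{weakH} and the density of $\D$, $\Psi_k$ is a joint eigenvector of both families of Hamiltonians. In regime (i) it is for the same reason an eigenvector of each Friedrichs extension. This proves a).

The adjoint of the form $\mathcal E_j$ is $\mathcal E_j$ in regime (i) and $\tilde{\mathcal E}_j$ in regime (ii). Accordingly $\overline{E_{j,k}}$ equals $E_{j,k}$ or $\tilde E_{j,k}$. In both regimes we conclude that
\begin{equation}\label{left}
\mathcal E_j(\Psi_k,\Psi')=E_{j,k}\langle\Psi_k,\Psi'\rangle\qquad(\Psi'\in\mathcal F),
\end{equation}
and that $\fq_k^*(\la)=\overline{\fq_k(\bar\la)}$ solves the transposed equation
\begin{equation}\label{Bt}
t_k(\la)\fq_k^*(\la)=\fq_k^*(\la+ib)+\Delta(\la-ib/2)\,\fq_k^*(\la-ib).
\end{equation}

\section{The spectral measure of the open chains}\label{S4}

\subsection{The eigenvalues of $\Ro_n$}

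Let $Y_n=(-\infty,+\infty]^n/\mathfrak S_n$. We shall repeatedly use a consequence of Liouville's theorem: an $ib$-periodic function that is holomorphic and tame on a closed strip of width $\beta$ is a Laurent polynomial in $\tilde Z$.

\begin{lemma}\label{char}
There is a projection-valued measure $\E_n$ on $Y_n$, with no mass at $(+\infty,\dots,+\infty)$, such that $\Ro_n(u)=\int\prod_j\vp(u-\ga_j)\,d\E_n(\ga)$.
\end{lemma}

\begin{proof}
By Lemma \ref{comm} we may realise all $\Ro_n(u)$ as multiplications by functions $\chi(u)$ on a space $L^2(X)$. For $\phi\in\D_n$ and $0<\Im u<\eta$ we have $\Ro_n(u)^*\bar\phi=\overline{\Xi^o_{u-c}\phi}$. By Proposition \ref{weak}, this vector continues to a tame antiholomorphic function on $\Im u<\eta$. By Fubini's theorem and the mean value inequality, the same is true of its value at almost every point of $X$.

Let $\phi$ run through a countable dense set. We find that, almost everywhere on $X$, the function $\chi$ is holomorphic and tame on $\Im u<\eta$ and unimodular on $\R$. By \eqref{wBo} it satisfies
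\[
\chi(u-ib)=\prod_{j=1}^{n'}\big(1-e^{2\pi b(u-c-\ga_j)}\big)\,\chi(u)
\]
for some $n'\le n$ and some $\ga_j\in\mathbb C$, defined modulo $ib^{-1}$. We choose $-\tilde\beta<\Im\ga_j\le0$.

Since $\chi(u)\overline{\chi(\bar u)}=1$, the function $\chi$ has no zeros in $|\Im u|<\eta$. So the product has none for $-\tilde\beta<\Im(u-c)<0$, and the $\ga_j$ are real. The quotient $\chi(u)/\prod_j\vp(u-\ga_j)$ is $ib$-periodic, and it is holomorphic, tame and without zeros in $|\Im u|<\eta$. It is therefore a monomial in $e^{2\pi u/b}$. Being unimodular on $\R$, it is constant. The constant is $1$, because $\Ro_n(u)\to1$ strongly as $u\to-\infty$.

Put $\ga_j=+\infty$ for $j>n'$. Since $\Ro_n(s+c/2)\to0$ strongly as $s\to+\infty$, we have $n'\geq1$ almost everywhere.
\end{proof}

\subsection{A recursion for the spectral densities}

Fix $\eps=\eta/2$. For $F\in\D_n$ and $-\eta/2<\Im\la<0$, translating $x$ and $y$ together in \eqref{Rker} gives
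\begin{equation}\label{RF}
\Ro_n(\la+c)F(x)=\int_{(\R-i\eps)^n}R_\la(x,y)F(y)\,dy .
\end{equation}
Let $\Lambda_n(\la)F$ be the function of $x_{m+1},\dots,x_{N-1}$ obtained by replacing $f_\la(x_m-y_m)$ with $\zeta^{-1}e^{-2\pi i\la y_m}$ in this integral. It is a layer operator of the kind used in \cite{DKM,SS}. For $-\eta/4\le\Im\la\le0$, \eqref{fg} gives $|w_{a,\la}|\le Ce^{C|y|-\sigma|x_a|}$ on the contour. Hence $\Lambda_n(\la)F$ is continuous in $\la$ up to the real axis, with values in $L^2(\R^{n-1})$, and locally uniformly in $\la$
\begin{equation}\label{Lbound}
\|\Lambda_n(\la)F\|\le C\int_{\R^n}e^{C|y|}\,|F(y-i\eps\one)|\,dy .
\end{equation}

\begin{prop}\label{planch}
For $F',F\in L^2(\R^n)$, the measure $\langle F',\E_n(\cdot)F\rangle$ is carried by the chamber $\ga_1<\dots<\ga_n<+\infty$ and is absolutely continuous. Let $\rho_{F',F}$ be its density, extended symmetrically to $\R^n$; for $n=0$ put $\rho_{F',F}=\overline{F'}F$. Then, almost everywhere,
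\begin{equation}\label{rank}
|\rho_{F',F}|^2=\rho_{F',F'}\,\rho_{F,F}.
\end{equation}
If $F',F\in\D_n$, then for almost all $(\la,\ga)\in\R\times\R^{n-1}$,
\begin{equation}\label{rec}
\rho_{F',F}(\la,\ga)=\prod_{j=1}^{n-1}\nu(\la-\ga_j)\ \rho_{\Lambda_n(\la)F',\Lambda_n(\la)F}(\ga),\qquad \nu(s)=(1-e^{2\pi bs})(1-e^{2\pi s/b}).
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on $n$. Let $F\in\D_n$, let $\la$ be real, and let $\delta\downarrow0$. Consider the unit vector
\[
e_\delta(x_m)=\sqrt{4\pi\delta}\;1_{x_m<0}\;e^{2\pi(\delta+i\la)x_m}.
\]
The function $1/\vp(s+i\eps-c)-1_{s<0}$ decays exponentially at both ends of $\R$. Inserting this in \eqref{RF}, and using the bound on $w_{a,\la}$, gives
\begin{equation}\label{tail}
\big\|\sqrt{4\pi\delta}\,\Ro_n(\la+c-i\delta)F-e_\delta\otimes\Lambda_n(\la)F\big\|\longrightarrow0,
\end{equation}
locally uniformly in $\la$.

For $0<\Im v<\eta$ write $\Ro_n(v)=\vp(\p_m+v)\,G(x_m)\,\Ro_{n-1}(v)$. Here $G$ is a bounded operator-valued function, and both $G$ and $G^*$ tend strongly to $1$ as $x_m\to-\infty$. The mass of $e_\delta$ escapes to $-\infty$, and its $\p_m$-distribution concentrates at $-\la$. Therefore, for every $U\in L^2(\R^{n-1})$,
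\begin{equation}\label{inter}
\Big\|\int\Theta\,d\E_n\ (e_\delta\otimes U)-e_\delta\otimes\int\Theta(\la\cup\ga)\,d\E_{n-1}(\ga)\,U\Big\|\longrightarrow0
\end{equation}
when $\Theta$ is $\prod_j\vp(v-\ga_j)$ or its conjugate. These functions belong to $C_0(Y_n)$, vanish nowhere and separate points. The functions $\Theta$ satisfying \eqref{inter} form a closed algebra. By the Stone--Weierstrass theorem, \eqref{inter} holds on all of $C_0(Y_n)$.

Now take $\Theta\in C_c(\R\times Y_n)$. Combining Lemma \ref{char}, \eqref{tail} and \eqref{inter}, and integrating over $\la$, we obtain
\begin{equation}\label{stone}
\lim_{\delta\downarrow0}\int J_\delta\,\langle F,d\E_nF\rangle=\int d\la\int\Theta(\la,\la\cup\ga)\,\langle\Lambda_n(\la)F,d\E_{n-1}(\ga)\Lambda_n(\la)F\rangle,
\end{equation}
where
\[
J_\delta(\ga)=4\pi\delta\int\Theta(\la,\ga)\prod_{j=1}^n|\vp(\la-\ga_j+c-i\delta)|^2\,d\la .
\]
Near $s=0$ we have $4\pi\delta|\vp(s+c-i\delta)|^2\sim\delta/(\pi(s^2+\delta^2))$, the Poisson kernel. Away from $s=0$, $|\vp(s+c-i\delta)|^2$ is bounded and tends to $1/\nu(s)$, by \eqref{mod}.

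If $\Theta\ge0$, $\ga_l$ is a repeated finite coordinate of $\ga$, and $\Theta(\ga_l,\ga)>0$, then $J_\delta(\ga)\to\infty$. By Fatou's lemma, such points carry no mass. The closed set of pairs $(\la,\ga)$ in which $\la$ is a repeated coordinate of $\ga$ is also null for the right side of \eqref{stone}, by the induction hypothesis. If $\Theta$ is supported off this set, then $J_\delta$ converges boundedly to
\[
\sum_{l:\ \ga_l<+\infty}\Theta(\ga_l,\ga)\prod_{j\ne l}\nu(\ga_l-\ga_j)^{-1}.
\]
Lift $\langle F,\E_n(\cdot)F\rangle$ to $\R\times Y_{n-1}$ by singling out one finite coordinate $\la$ in all possible ways. We have shown that the lifted measure is
\[
\prod_j\nu(\la-\ga_j)\,d\la\,\langle\Lambda_n(\la)F,d\E_{n-1}(\ga)\Lambda_n(\la)F\rangle .
\]
By Lemma \ref{char}, almost every point has a finite coordinate, so no mass is lost in the lifting. The induction hypothesis and polarisation give all the assertions for $F',F\in\D_n$. The total variation of $\langle F',\E_n(\cdot)F\rangle$ is at most $\|F'\|\|F\|$. So the statements on the support and on absolute continuity, and \eqref{rank}, extend to $L^2(\R^n)$.
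\end{proof}

\section{Quantisation of the spectrum}\label{S5}

\subsection{Separation of variables}

We prove c). Identify $\mathcal H$ with the space on which $\Ro_{N-1}$ acts. Put $x_N=0$ and $y_N=y_0$ in \eqref{kernel}, and compare with \eqref{Rker} for $n=N$. For real $\la$ we find
\begin{equation}\label{key}
\fq_k(\la)\Psi_k=\Lambda_N(\la)F_k,\qquad F_k(y)=\frac{\vp(y_{N-1}-y_0-\ka_{1N})\,\Psi_k(y_1,\dots,y_{N-1},y_0)}{\vp(-y_0-c)\,\vp(y_{N-1}-\ka_{1N})},
\end{equation}
where $y\in(\R-i\eps)^N$ and $\Psi_k(\cdot-i\eps\one)=e^{\eps p_0}\Psi_k$. The point is that $F_k$ does not depend on $\la$.

The function $F_k$ is not a test function, but we may approximate it. By \eqref{diam}, the integrand in \eqref{key} is $O(e^{-\sigma|x|-\sigma|y|})$, so we can first cut $F_k$ off to a compact set. We then approximate the result by elements of $\D_N$ in the norm appearing in \eqref{Lbound}. Thus $\fq_k(\la)\Psi_k$ is a limit in $\mathcal H$, locally uniformly in $\la$, of vectors $\Lambda_N(\la)F$ with $F\in\D_N$.

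The left side of \eqref{rec} is symmetric in all its variables, and this property passes to limits in $L^1_{\rm loc}$. Hence
\[
\prod_{j=1}^{N-1}\nu(\ga_0-\ga_j)\ \overline{\fq_0(\ga_0)}\,\fq_k(\ga_0)\ \rho_{\Psi_0,\Psi_k}(\ga_1,\dots,\ga_{N-1})
\]
is symmetric in $\ga_0,\dots,\ga_{N-1}$. So is
\[
\prod_{j=1}^{N-1}\nu(\ga_0-\ga_j)\,\mu(\ga_1,\dots,\ga_{N-1})=\prod_{0\le j<l\le N-1}(Z_j-Z_l)(\tilde Z_j-\tilde Z_l).
\]
The ratio $\rho_{\Psi_0,\Psi_k}/(\mu\overline{\Pi_0}\Pi_k)$ is therefore symmetric in $\ga_0,\dots,\ga_{N-1}$. As it does not depend on $\ga_0$, it is a constant $C_k$, and $C_0>0$.

Define $\mathcal UF=\rho_{\Psi_0,F}/(C_0^{1/2}\mu\overline{\Pi_0})$. By \eqref{rank}, $\mu|\mathcal UF|^2=\rho_{F,F}$, so $\mathcal U$ is an isometry from $\mathcal H$ into $L^2(\mathcal C,\mu\,d\ga)$. For a Borel set $B$ it maps $\E_{N-1}(B)\Psi_0$ to $C_0^{1/2}1_B\Pi_0$. Since $\Pi_0\neq0$ almost everywhere, $\mathcal U$ is onto. Finally $\mathcal U\Psi_k=C_kC_0^{-1/2}\Pi_k$, which proves c).

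\subsection{Growth of admissible solutions}

By the \emph{rate} of a function $F$ at $\pm\infty$ on the line $\Im\la=\theta$ we mean
\[
\limsup_{s\to\pm\infty}\frac{\log|F(s+i\theta)|}{2\pi|s|}.
\]
Let $\fq$ be an admissible solution of \eqref{B}. In each horizontal strip, its continuation has finitely many poles and is $O(e^{C|\la|})$ away from them. Write its rates at $-\infty$ and $+\infty$ as $K_-(\theta)$ and $K_+(\theta)-N(\eta+\theta)$. Let $m_-$ and $m_+$ be the lowest and highest powers of $Z$ in $\Delta$, so that $N\le m_\pm\le2N$. Put $n_-=m_-$ and $n_+=2N-m_+$. We claim that
\begin{equation}\label{rates}
K_\pm(\theta)\le n_\pm\max(\theta,0),\qquad\theta\in\R .
\end{equation}

By the Phragm\'en--Lindel\"of principle, $K=K_\pm$ is either identically $-\infty$, in which case there is nothing to prove, or finite and convex. Up to a common summand, the three terms of \eqref{B} have rates $K(\theta)$, $K(\theta-\beta)$ and $K(\theta+\beta)-n_\pm\beta$. None of them can exceed both others. If $K$ had a negative slope somewhere, the second would do so for very negative $\theta$. So $K$ is non-decreasing. Then $K(\theta+\beta)-n_\pm\beta\le K(\theta)$, and by convexity all slopes are at most $n_\pm$. Since $K(0)\le0$ by \eqref{growth}, \eqref{rates} follows.

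\subsection{Wronskians}

Fix $k$. Let $\psi$ be a solution of \eqref{B}, for some $t$, which is holomorphic and tame on $\Im\la<\eta$. Put
\[
W[\psi](\la)=\fq_k^*(\la+\tfrac{ib}2)\,\psi(\la-\tfrac{ib}2)-\Delta(\la)\,\fq_k^*(\la-\tfrac{ib}2)\,\psi(\la+\tfrac{ib}2).
\]
This function is holomorphic and tame on $|\Im\la|\le\beta/2$. To see it, eliminate $\Delta(\la)\psi(\la+\frac{ib}2)$ by \eqref{B} in the upper half of the strip, and $\Delta(\la)\fq_k^*(\la-\frac{ib}2)$ by \eqref{Bt} in the lower half. The same two equations give
\begin{equation}\label{green}
W[\psi](\la-\tfrac{ib}2)-W[\psi](\la+\tfrac{ib}2)=\big(t(\la)-t_k(\la)\big)\,\fq_k^*(\la)\,\psi(\la).
\end{equation}
Let $\fq$ be an admissible solution. Then $\hat\fq=\fq(\cdot-ib^{-1})$ solves the same equation, whose coefficients are $ib^{-1}$-periodic. From \eqref{rates} we read two estimates.
\begin{itemize}
\item[(W1)] On $\R$, $W[\fq]$ has rate at most $0$ at $-\infty$ and at most $-N\tilde\beta$ at $+\infty$. Indeed, its two terms involve $\fq_k$ and $\fq$ on the lines $\theta=-\beta/2$ and $\theta=\beta/2$ respectively.
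\item[(W2)] At $\la=s+\frac{i}{2b}$, the first term of $W[\hat\fq]$ is $\overline{\fq_k(s-c)}\,\fq(s-c)$, with rates at most $0$. The second term involves the line $\theta=\beta-\eta$ and has rate at most $-n_\pm\min(\beta,\tilde\beta)$ at $\pm\infty$.
\end{itemize}

\begin{lemma}\label{uniq}
An admissible solution $\fq$ of \eqref{B} with $t=t_k$ is a multiple of $\fq_k$. Moreover $W[\hat\fq_k]=1$.
\end{lemma}

\begin{proof}
By \eqref{green}, $W[\fq]$ and $W[\hat\fq]$ are $ib$-periodic, hence Laurent polynomials in $\tilde Z$. By (W1), $W[\fq]=0$, and likewise $W[\fq_k]=0$. These two equations show that $\xi=\fq/\fq_k$ is $ib$-periodic. Consequently
\[
W[\hat\fq](\la)=\xi(\la-\tfrac{ib}2-ib^{-1})\,W[\hat\fq_k](\la).
\]
By (W2) both Wronskians are constant. Letting $s\to-\infty$ and using \eqref{norm} gives $W[\hat\fq_k]=1$. So $\xi$ is constant.
\end{proof}

\subsection{Simplicity and the converse}

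We prove d). If $t_l=t_k$, Lemma \ref{uniq} makes $\Pi_l$ proportional to $\Pi_k$, so $l=k$ by c). If $\Psi$ is any joint eigenvector, \eqref{left} gives $(E_j-E_{j,k})\langle\Psi_k,\Psi\rangle=0$ for all $j$ and $k$. Hence $\Psi$ has only one non-zero component.

By compactness, $\fq_k(\la)\to0$ as $k\to\infty$ for $|\Im\la|<\eta$. Suppose that $(t_k,\tilde t_k)$ stays bounded along a subsequence. Since $\min(\beta,\tilde\beta)\le\eta$, one of the two Baxter equations propagates this limit to the half-plane $\Im\la<\eta$, except possibly on countably many horizontal lines. This contradicts $W[\hat\fq_k]=1$ at a generic point near $\R$.

We prove e) with a determinant of moments, of the type used in \cite{Sm} for the Toda chain. Let $\fq$ be an admissible solution. By \eqref{growth}, $\Pi=\prod_j\fq(\ga_j)$ is a non-zero element of $L^2(\mathcal C,\mu\,d\ga)$. By c) there is a $k$ such that $\langle\Pi_k,\Pi\rangle\ne0$. Since $\mu=\det(Z_j^{\,l})\det(\tilde Z_j^{\,l})$, with $1\le j,l\le N-1$, Andr\'eief's identity gives
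\[
\langle\Pi_k,\Pi\rangle=\det(G_{jl})_{j,l=1}^{N-1},\qquad G_{jl}=\int_\R\fq_k^*\,\fq\,Z^j\tilde Z^l\,d\la .
\]
For $1\le l\le N-1$, multiply \eqref{green}, with $\psi=\fq$, by $\tilde Z^le^{-\delta\la^2}$ and integrate over $\R$. As $\tilde Z$ is $ib$-periodic, shifting the contours turns the left side into
\[
\int_\R W[\fq]\,\tilde Z^l\,\big(e^{-\delta(\la+ib/2)^2}-e^{-\delta(\la-ib/2)^2}\big)\,d\la .
\]
By (W1), $W[\fq]\tilde Z^l$ is integrable, so this tends to $0$ with $\delta$. The polynomials $t$ and $t_k$ have the same extreme coefficients, and we obtain
\[
\sum_{j=1}^{N-1}(-1)^j(E_j-E_{j,k})\,G_{jl}=0,\qquad l=1,\dots,N-1 .
\]
The matrix $(G_{jl})$ is invertible, so $t=t_k$. Lemma \ref{uniq} then gives $\fq\in\mathbb C\,\fq_k$. Part f) is proved in Appendix \ref{AB}, which completes the proof of Theorem \ref{main}.

\section{Conclusion}

The eigenstates of the periodic $q$-Toda and Toda$_2$ chains are complete, and they are in bijection with the admissible solutions of a single Baxter equation, up to normalisation. The spectral assumptions of \cite{BKP1} are thereby removed, and the resulting quantisation conditions are sufficient as well as necessary. We have not solved the scalar equation in closed form. In particular, we do not prove the explicit conditions conjectured in \cite{HM}; Theorem \ref{main} reduces them to a statement about equation \eqref{B} in one variable.

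\appendix

\section{Estimates for the analytic continuation}\label{AA}

We prove the estimates of Proposition \ref{weak} for a product $\phi=\prod_a\phi_a(x_a)$. On closed strips above the line $\Im\la=-\eta$ they follow from \eqref{fg} and the argument for \eqref{diam}, whose constants grow at most exponentially in $\Re\la$.

To cross that line, fix $\theta>0$ with $2\theta<\min(\beta,\tilde\beta)$ and $4\theta<\eta$, and let $|\Im\la+\eta|\le\theta$. The integral over $x$ factorises. Lower the contour of $x_a$ to $\R-2i\theta$. Only the pole $x_a=y_a$ is crossed, so
\begin{multline*}
\int_{\R+i\eps}\phi_a(x)f_\la(x-y_a)g_{a,\la}(y_{a-1}-x)\,dx\\
=\phi_a(y_a)\,g_{a,\la}(y_{a-1}-y_a)+\int_{\R-2i\theta}\phi_a(x)f_\la(x-y_a)g_{a,\la}(y_{a-1}-x)\,dx .
\end{multline*}
By \eqref{fg}, the two terms are bounded by $Ce^{2\pi\theta(\Re\la)_+}B_a$ and $Ce^{4\pi\theta\Re\la}B_a$ respectively, where
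\[
B_a=\exp\big\{4\pi\theta(y_{a-1})_+-2\pi\theta(y_a)_--2\pi(\eta-\theta)(y_a)_+\big\}.
\]
Since $\prod_aB_a\le e^{-2\pi\theta\sum|y_a|}$, the bound holds in this strip. The open chain is treated in the same way, its wall being $O(e^{2\pi\theta(y_{N-1}+\Re\la)_+})$. Lower strips are reached by iterating \eqref{wB} and \eqref{wBo} if $\beta\le\eta$, and their duals otherwise.

For $\la=s-c$ and $s\to-\infty$, the integral terms tend to zero. What remains of $\Xi_\la\phi(y)$ is $\phi(y)\prod_a\vp(y_{a-1}-y_a-\ka_{2a}+s)$, which tends to $\phi(y)$.

\section{Incommensurable real periods}\label{AB}

We prove f). Equation \eqref{B} continues $\fq$ holomorphically to two half-planes $\pm\Re\la>s_0$. We work in either of them, with $s_0$ large. Put $\varsigma=1$ on the left and $\varsigma=(-q)^N$ on the right. The Riccati equation
\[
t(\la)=\varrho(\la)+\Delta(\la+ib/2)/\varrho(\la+ib)
\]
has two solutions $\varrho_1,\varrho_2$ of the form
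\begin{equation}\label{ric}
\varrho=A\,\varsigma\,q^{-l}Z^l\,\big(1+O(Z^{\mp1})\big),\qquad A>0,
\end{equation}
where the last factor is holomorphic in the small variable $Z^{\mp1}$. On the left $l=0$ or $m_-$, and on the right $l=N$ or $m_+-N$. The two exponents coincide only on the right when $m_+=2N$. The values of $A$ are then $e^{-bp_0}$ and $\prod_ad_{2a}$, which differ by hypothesis. To construct these solutions, note that the shift by $ib$ rotates $Z$. The map $\varrho\mapsto t-\Delta(\cdot+ib/2)/\varrho(\cdot+ib)$ is then a contraction near the larger leading term, and its inverse is a contraction near the smaller one.

Define $v_1,v_2$ by $\fq=v_1+v_2$ and $\fq(\cdot-ib)=\varrho_1v_1+\varrho_2v_2$. They are holomorphic and satisfy $v_j(\cdot-ib)=\varrho_jv_j$. Each solves \eqref{Bd}, because the $\varrho_j$ are $ib^{-1}$-periodic and the coefficients of \eqref{Bd} are $ib$-periodic. Splitting once more with the dual equation, we write $\fq$ as a sum of four holomorphic functions $v$ such that
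\[
v(\la-ib)=\varrho(\la)v(\la),\qquad v(\la-ib^{-1})=\tilde\varrho(\la)v(\la).
\]
If $v\not\equiv0$, it has no zeros, since $b\mathbb Z+b^{-1}\mathbb Z$ is dense in $\R$.

Consider the left half-plane; the right one is symmetric. The function $h=(\log v)''$ satisfies $h(\la-ib)-h(\la)=(\log\varrho)''(\la)=O(Z)$, and the dual relation. For $s_1>s_0$, the Cauchy-type integral
\[
h_0(\la)=\frac ib\int_{-\infty}^{-s_1}\frac{(\log\varrho)''(s+ib/2)}{1+e^{2\pi(s-\la)/b}}\,ds,\qquad|\Im\la|<b/2,
\]
continues to a solution of the first relation on $\Re\la<-s_1$. It is exponentially small as $\Re\la\to-\infty$ in every horizontal strip. So $h-h_0$ is $ib$-periodic, say $h-h_0=\sum_{j\in\mathbb Z}c_j\tilde Z^j$. By the dual relation, $\sum_jc_j(\tilde q^{-2j}-1)\tilde Z^j$ is bounded near $\tilde Z=0$. As $\tilde q$ is not a root of unity, $c_j=0$ for $j<0$.

Integrating twice, we get $\log v=\alpha\la^2+\alpha'\la+\alpha''+o(1)$ in every horizontal strip, at either end. Comparison with \eqref{ric} gives $\alpha=i\pi l$ and $e^{-ib\alpha'}=A\varsigma$, and the dual relations hold too. Note that $(-q)^N=e^{2\pi iN\eta b}$. Hence $\Re\alpha'$ on the left, and $\Re\alpha'+2\pi N\eta$ on the right, belong to $2\pi b^{-1}\mathbb Z\cap2\pi b\mathbb Z=\{0\}$. So $\fq$ is tame and satisfies \eqref{growth}.

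\section{The quantum dilogarithm}\label{AC}

The following facts hold in both regimes; see \cite{FKV}, and \cite[Section 2]{SS} for the present normalisation. Faddeev's function
\[
\vp(z)=\exp\Big(\frac14\int_{\R+i0}\frac{e^{-2izs}}{\sinh(bs)\sinh(s/b)}\frac{ds}s\Big),\qquad|\Im z|<\eta,
\]
extends meromorphically and is invariant under $b\to b^{-1}$. Its poles are the points of $c+ib\mathbb N+ib^{-1}\mathbb N$, where $0\in\mathbb N$, and its zeros are their negatives. As $z\to0$, $\vp(z-c)\sim-2\pi iz/\zeta$ for a constant $\zeta$ of modulus one. One has
\begin{equation}\label{shift}
\vp(z-ib/2)=(1+e^{2\pi bz})\,\vp(z+ib/2),\qquad\overline{\vp(z)}\,\vp(\bar z)=1 .
\end{equation}
Together with the dual equation, this implies for real $s$
\begin{equation}\label{mod}
|\vp(s+c)|^{-2}=\vp(s-c)/\vp(s+c)=(1-e^{2\pi bs})(1-e^{2\pi s/b}).
\end{equation}
In horizontal strips, $\vp(z)\to1$ exponentially fast as $\Re z\to-\infty$, and away from the zeros and poles
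\begin{equation}\label{asy}
|\vp(s+i\theta)|\asymp e^{-2\pi\theta s_+}.
\end{equation}
The Fourier representation is
\begin{equation}\label{four}
\vp(z)=\zeta^{-1}\int_{\R+i\eps}\frac{e^{2\pi is(z-c)}}{\vp(s-c)}\,ds,\qquad0<\eps<\Im z<\eta .
\end{equation}
If $A,B$ are real affine combinations of positions and momenta with $[A,B]=(2\pi i)^{-1}$, the pentagon identity holds:
\begin{equation}\label{pent}
\vp(A)\vp(B)=\vp(B)\vp(A+B)\vp(A).
\end{equation}

\end{document}
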